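\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}

\title[A short proof of the decomposition of GIETs]{A short proof of the dynamical decomposition of generalized interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decomposition theorem of Fougeron, Schmidhuber and Ulcigrai: the domain of a generalized interval exchange transformation (GIET) splits into a domain of transition and finitely many domains of recurrence, each of which is either periodic or carries a single quasiminimal. The proof uses neither renormalization nor flows on surfaces. After doubling the points of the interval, we show that the minimal sets fall into finitely many families. The domain of recurrence of a family is then the set of points whose forward or backward orbit stays in a chosen neighbourhood of it. As complements, we recover the tower structure of the domains and the bound on their number.
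\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the topological dynamics of \emph{generalized interval exchange transformations} (GIETs), which arise as return maps of flows on surfaces. Fougeron, Schmidhuber and Ulcigrai \cite{FSU} proved, by renormalization, that every GIET can be cut into finitely many pieces with one kind of recurrence each. We show that such pieces can be written down directly, and that their properties follow from three short lemmas. Earlier work is recalled in \S~\ref{sec:history}, the results are stated in \S~\ref{sec:results}, and the proof is outlined in \S~\ref{sec:plan}.

\subsection{Historical background}\label{sec:history}

\subsubsection{Flows on surfaces}
A \emph{quasiminimal} is the closure of a recurrent trajectory which is not closed. Maier \cite{Mai} showed that, on a closed orientable surface, a non-closed recurrent trajectory is dense in any quasiminimal that contains it, and that the genus bounds the number of quasiminimals. Levitt \cite{Lev}, Gardiner \cite{Gar} and Gutierrez \cite{Gut} then cut the surface into regions which separate the quasiminimals from one another. Schmidhuber \cite{Sch} deduced from Gardiner's theorem a decomposition of directional foliations on dilation surfaces.

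\subsubsection{Maps of the interval}
The proof in \cite{FSU} works with the interval map alone. It extends Rauzy--Veech induction to maps with gaps and analyses which letters win and lose. From this analysis it follows that the induction converges to the leftmost point of a recurrent orbit closure. A tower is built around that orbit closure and removed, and the induction is restarted. For the different class of piecewise contractions, a decomposition of the attractor into periodic orbits and minimal Cantor sets is proved in \cite{CCG}.

\subsubsection{Origin of the tools}
Turning an interval exchange into a homeomorphism by doubling points is due to Keane \cite{Kea}, and to Arnoux \cite{Arn} for GIETs. See \cite{FHZ} for the associated codings, and \cite{GM} for a recent use of the link between GIETs and locally monotone homeomorphisms of Cantor sets. The finiteness of the set of return times, which we reprove in Lemma~\ref{lem:core}, is classical. The idea of deducing Maier's theorem from it appears in \cite[\S~3.5]{FSU}, and Lemma~\ref{lem:maier} is a variant of that argument. The sets of points which stay in a neighbourhood for all positive, or all negative, times are standard in Conley's theory \cite{Con}. Our contribution is to use their union as the domain of recurrence, and to combine this with the order argument of Lemma~\ref{lem:finite}. Together these two steps replace the renormalization.

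\subsection{Statement of the results}\label{sec:results}

\subsubsection{Definitions}
A \emph{GIET on $d$ intervals} is a bijection $T$ of $[0,1)$, together with a partition of $[0,1)$ into right-open intervals $I_1,\dots,I_d$, such that $T$ maps each $I_j$ onto a right-open interval by an increasing homeomorphism. (In \cite{FSU} the branches are diffeomorphisms; we will not need this.) A finite union of right-open intervals is called \emph{elementary}.

Let $R$ be elementary. A point $x\in R$ is \emph{transient} in $R$ if $T^{n}x\notin R$ for some $n>0$ and also for some $n<0$. We call $R$ a \emph{domain of transition} if all of its points are transient, and a \emph{domain of recurrence} if none is.

The limit sets $\omega(x)$ and $\alpha(x)$ consist of the subsequential limits in $[0,1]$ of $T^nx$ as $n\to+\infty$ and $n\to-\infty$ respectively. A \emph{recurrent orbit} of $T|_R$ is a full $T$-orbit contained in $R$ and in both of its limit sets (see also Remark~\ref{rem:point}). If it is not periodic, it is \emph{non-trivially recurrent}, and its closure in $R$ is a \emph{quasiminimal} of $T|_R$. A \emph{periodic orbit, possibly at an endpoint}, is a periodic orbit either of $T|_R$ or of its left-continuous version, in which each continuity interval $[a,b)$ is replaced by $(a,b]$.

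\subsubsection{The decomposition}
Our aim is to prove the main result of \cite{FSU}.

\begin{thm}[{\bf Decomposition theorem}, {\cite[Theorem 1.1]{FSU}}]\label{thm:main}
For every GIET $T$ there is a partition into elementary sets
\[
[0,1)=D\sqcup R_1\sqcup\dots\sqcup R_k
\]
such that $D$ is a domain of transition, each $R_i$ is a domain of recurrence, and each $T|_{R_i}$ satisfies exactly one of the following:
\begin{enumerate}
\item it has a periodic orbit, possibly at an endpoint, and its recurrent orbits are all periodic with one and the same period \textbf{(periodic domain)};
\item it has exactly one quasiminimal, and its recurrent orbits are all non-trivially recurrent \textbf{(quasiminimal domain)}.
\end{enumerate}
\end{thm}

\subsubsection{Structure of the domains}
The two companion theorems of \cite{FSU} can also be obtained in our setting. The terms used in the first one are recalled in Section~\ref{sec:complements}.

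\begin{thm}[{\bf Structure theorem}, {\cite[Theorem 1.2]{FSU}}]\label{thm:structure}
The partition can be chosen so that each $R_i$ is a tower over a GIET with gaps $T_i$ of the following kind.
\begin{enumerate}
\item If $R_i$ is periodic, then $T_i$ has one interval and a fixed point, possibly at an endpoint, and its recurrent orbits are fixed points.
\item If $R_i$ is quasiminimal, then $T_i$ has at least two intervals, is infinite complete, and is semi-conjugated to a minimal standard interval exchange with the same combinatorial rotation number.
\end{enumerate}
\end{thm}

\subsubsection{Number of domains}
The following bound holds for all the partitions that we construct.\footnote{It is printed in \cite[Theorem 1.3]{FSU} as $q<\lfloor (d-p)/2\rfloor$. An irrational rotation, for which $d=2$, $p=0$ and $q=1$, shows that this inequality has to be read as non-strict.}

\begin{thm}\label{thm:bound}
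If there are $p$ periodic and $q$ quasiminimal domains, then $p+2q\le d$.
\end{thm}

\subsection{Organization of the paper}\label{sec:plan}
In Section~\ref{sec:double} we extend $T$ to a homeomorphism of a compact ordered space and group its minimal sets into \emph{basic sets}. Section~\ref{sec:lemmas} contains the three lemmas: the points with a half-orbit in a given elementary set form an elementary set, called its \emph{core}; every limit set is minimal; and there are at most $d$ basic sets. In Section~\ref{sec:proof} we take for the $R_i$ the cores of disjoint neighbourhoods of the basic sets, which proves Theorem~\ref{thm:main}. Up to that point we use only the textbook properties of homeomorphisms of compact spaces listed in \S~\ref{sec:limits}. Section~\ref{sec:complements}, which is not needed for Theorem~\ref{thm:main}, proves Theorems~\ref{thm:structure} and~\ref{thm:bound}.

\section{GIETs on the doubled interval}\label{sec:double}
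In this section we remove the discontinuities of $T$ and define the sets around which the decomposition will be built.

\subsection{The doubled interval}
Let
\[
X=\{x^+:0\le x<1\}\cup\{x^-:0<x\le 1\},
\]
ordered by $x^-<x^+$, and by $x^\pm<y^\pm$ whenever $x<y$. Give $X$ the order topology. Every subset of $X$ has a supremum and an infimum. Hence $X$ is compact Hausdorff, and each non-empty closed subset has a least and a greatest point. The projection $\pi:X\to[0,1]$, $\pi(x^\pm)=x$, is continuous.

The intervals $[a^+,b^-]$ with $a<b$ are clopen (closed and open) and form a basis of the topology. By compactness, the clopen sets are the finite unions of such intervals, and disjoint closed sets have disjoint clopen neighbourhoods. We identify a point $x\in[0,1)$ with $x^+$, and an interval $[a,b)$ with $[a^+,b^-]$. In this way \emph{elementary sets are identified with clopen subsets of $X$}, compatibly with unions and complements.

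Extend $T$ to $X$ by $T(x^-)=(\lim_{y\uparrow x}Ty)^-$. The extension maps each clopen interval $I_j$ onto the clopen interval $T(I_j)$ by an increasing bijection, so it is a homeomorphism of $X$. Its periodic orbits inside a clopen set $R$ correspond to the periodic orbits of $T|_R$, possibly at an endpoint.

\subsection{Limit sets and minimal sets}\label{sec:limits}
A set $A\subset X$ is \emph{invariant} if $TA=A$. We write $\omega_X(z)$ and $\alpha_X(z)$ for limit sets taken in $X$. They are non-empty, closed and invariant, and by compactness
\begin{equation}\label{eq:proj}
\omega(x)=\pi(\omega_X(x)),\qquad \alpha(x)=\pi(\alpha_X(x))\qquad\text{for }x\in[0,1).
\end{equation}
A \emph{minimal set} is a non-empty closed invariant subset of $X$ which contains no smaller one. Every non-empty closed invariant set contains a minimal set. If $M$ is minimal, then $\omega_X(z)=\alpha_X(z)=M$ for all $z\in M$. In particular, an infinite minimal set has no periodic point and no isolated point.

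\subsection{Bands and basic sets}
The \emph{itinerary} of $z\in X$ is the sequence $(u_n)_{n\in\mathbb Z}$ defined by $T^nz\in I_{u_n}$. The points with a given itinerary $u$ form a closed interval $Z_u$ of $X$, on which every power of $T$ is increasing. If $Z_u\neq\emptyset$ and $u$ is periodic with least period $m$, we call the closed invariant set
\[
B_u=Z_u\sqcup TZ_u\sqcup\dots\sqcup T^{m-1}Z_u
\]
a \emph{band of period $m$}. It consists of the points whose itinerary is a shift of $u$.

\emph{Every minimal set $M\subset B_u$ is a periodic orbit of period exactly $m$.} Indeed, $T^m$ is an increasing bijection of $M\cap Z_u$, so it fixes the least point of this set. The period of that point cannot be smaller than the period of its itinerary.

\begin{defs}
A \emph{basic set} is a band or an infinite minimal set.
\end{defs}

Distinct bands are disjoint, and so are distinct minimal sets. A minimal set which meets a band is contained in it, and so is finite. Finally, every periodic orbit lies in a band. Thus \emph{the basic sets are pairwise disjoint, closed and invariant, and every minimal set lies in one of them.}

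\section{Cores and recurrence}\label{sec:lemmas}
We now prove the three lemmas on which Theorem~\ref{thm:main} rests.

\subsection{The core of a clopen set}
The \emph{core} of a clopen set $V\subset X$ is
\[
V^*=\{z: T^nz\in V\text{ for all }n\ge0\}\ \cup\ \{z: T^nz\in V\text{ for all }n\le0\}.
\]
It is contained in $V$ and contains every invariant subset of $V$.

\begin{lem}\label{lem:core}
The core $V^*$ is clopen, and it is a domain of recurrence.
\end{lem}

\begin{proof}
Let $U=X\setminus V$, and for $n\ge1$ let $U_n$ be the clopen set of points of $U$ whose first return time to $U$ is $n$. Then
\[
X\setminus V^*=U\cup\bigcup_{n\ge1}\ \bigcup_{0<j<n}T^jU_n ,
\]
so $V^*$ is clopen provided that only finitely many $U_n$ are non-empty.

Let $C\subset[0,1]$ be the finite set of endpoints of $I_1,\dots,I_d$ and of the intervals which make up $U$. If $U_n\ne\emptyset$, its least point has the form $x^+$. The return segment $x,Tx,\dots,T^nx$ must meet $C$. Otherwise, for $0\le j\le n$, the point $T^j(x^-)$ would equal $(T^jx)^-$ and would lie in $U$ exactly when $(T^jx)^+$ does, so that $x^-\in U_n$. On the other hand, return segments overlap only at their ends, so each point of $C$ lies on at most two of them. Hence at most $2|C|$ of the sets $U_n$ are non-empty.

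Finally, a forward or backward orbit contained in $V$ is contained in $V^*$. So no point of $V^*$ is transient in $V^*$.
\end{proof}

\subsection{Minimality of limit sets}
The next lemma plays the role of Maier's theorem.

\begin{lem}\label{lem:maier}
For every $z\in X$, the sets $\omega_X(z)$ and $\alpha_X(z)$ are minimal.
\end{lem}

\begin{proof}
Take a minimal set $M\subset\omega_X(z)$ and any clopen $V\supset M$. By Lemma~\ref{lem:core}, $V^*$ is a neighbourhood of $M$, so $T^nz\in V^*$ for arbitrarily large $n$. Either one of these points has its forward orbit in $V$, or all of them have their backward orbit in $V$, in which case the whole orbit of $z$ lies in $V$. In both cases $\omega_X(z)\subset V$. Since $M$ is the intersection of its clopen neighbourhoods, $\omega_X(z)=M$. The argument for $\alpha_X(z)$ is symmetric.
\end{proof}

\subsection{Counting basic sets}
Here the order of $X$ does the work.

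\begin{lem}\label{lem:finite}
Let $K$ be a finite union of basic sets. Then each of them contains the least point of $K\cap I_j$ for some $j$. In particular, there are at most $d$ basic sets.
\end{lem}

\begin{proof}
Suppose that one of them, say $A$, contains no such point. The set $K'=K\setminus A$ is closed and invariant. Every $z\in A$ has a point of $K'$ to its left in its own interval $I_j$, so
\[
\varphi(z)=\max\{w\in K':w\le z\}
\]
exists and lies in the same $I_j$ as $z$. Thus $T$ maps $[\varphi(z),z]$ increasingly onto $[T\varphi(z),Tz]$. The first interval meets $K'$ only at its left end, hence so does the second. This means that $\varphi(Tz)=T\varphi(z)$. Consequently $\varphi(A)$ is invariant, and $z$ and $\varphi(z)$ have the same itinerary.

Since $K'$ is closed and disjoint from $A$, the map $\varphi$ is locally constant on the compact set $A$. So $\varphi(A)$ is finite, and $\varphi(z)$ is periodic. But then $z\in A$ and $\varphi(z)\notin A$ lie in the same band, which contradicts the disjointness of the basic sets.
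\end{proof}

\section{Decomposition into domains of recurrence}\label{sec:proof}
It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The pieces.} By Lemma~\ref{lem:finite} there are finitely many basic sets $K_1,\dots,K_k$. Choose pairwise disjoint clopen sets $V_i\supset K_i$, and put
\[
R_i=V_i^*,\qquad D=X\setminus(R_1\cup\dots\cup R_k).
\]
By Lemma~\ref{lem:core},
\begin{equation}\label{eq:pieces}
\text{the $R_i$ are pairwise disjoint clopen domains of recurrence, and $K_i\subset R_i$.}
\end{equation}
The rest of the proof uses only \eqref{eq:pieces}.

\smallskip
\noindent\emph{The domain of transition.} The set $D$ is clopen and meets no minimal set, so by Lemma~\ref{lem:maier} it meets no limit set. As $D$ is compact, each orbit lies in $D$ for only finitely many times $n\in\mathbb Z$. Hence $D$ is a domain of transition.

\smallskip
\noindent\emph{Recurrent orbits.} Let $\mathcal O$ be a recurrent orbit of $T|_{R_i}$, let $x\in\mathcal O$, and let $M=\omega_X(x)$. The set $M$ is minimal by Lemma~\ref{lem:maier} and lies in $R_i$, so $M\subset K_i$. Taking closures in $[0,1]$, we have $\mathcal O\subset\omega(x)\subset\overline{\mathcal O}$, and therefore by \eqref{eq:proj}
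\begin{equation}\label{eq:closure}
\overline{\mathcal O}=\pi(M).
\end{equation}

\noindent\emph{The periodic case.} Suppose that $K_i$ is a band of period $m$. It contains a minimal set, which gives a periodic orbit of $T|_{R_i}$, possibly at an endpoint. In \eqref{eq:closure}, $M$ is a periodic orbit of period $m$. So $\mathcal O$ is finite, and hence $\mathcal O=\omega_X(x)=M$ has period $m$. Thus (1) holds.

\smallskip
\noindent\emph{The quasiminimal case.} Suppose that $K_i$ is an infinite minimal set. Then $M=K_i$ in \eqref{eq:closure}, so all recurrent orbits of $T|_{R_i}$ are infinite and have the same closure. We only have to show that there is one. The least point of $K_i$ has the form $x^+$, because a least point $x^-$ would be isolated in $K_i$. The orbit of $x$ lies in $K_i\subset R_i$, and $\omega(x)=\alpha(x)=\pi(K_i)$ by \eqref{eq:proj}, so this orbit is recurrent. Thus (2) holds.

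\smallskip
The two cases exclude each other, since (2) requires a non-periodic recurrent orbit and (1) forbids one.
\end{proof}

\begin{rem}\label{rem:point}
In \cite[\S~3.3]{FSU} the recurrence of an orbit is tested at one of its points. The choice of the point is irrelevant if the orbit avoids the left endpoints of the $I_j$, because $T$ and $T^{-1}$ are then continuous along it. We can make it irrelevant for every orbit inside $R_i$, by choosing $V_i$ to contain none of these endpoints except those in $K_i$. An orbit inside $R_i$ through such an endpoint then lies in $K_i$. If $K_i$ is minimal, all points of the orbit are recurrent. If $K_i=B_u$, the orbit meets each interval $T^jZ_u$ in a constant or strictly monotone sequence, so it is periodic or has no recurrent point. The theorem therefore holds with either convention.
\end{rem}

\section{Structure and number of the domains}\label{sec:complements}
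In this section we prove the two complements. Since Theorem~\ref{thm:structure} is a statement about Rauzy--Veech induction, we first recall the relevant notions.

\subsection{Towers and Rauzy--Veech induction}
A \emph{GIET with gaps} (g-GIET) is a bijection $G:E^t\to E^b$ between elementary sets which maps finitely many right-open \emph{top intervals} $E_\beta$, partitioning $E^t$, onto right-open \emph{bottom intervals} by increasing homeomorphisms. A set $R$ is a \emph{tower over $G$} if $G=T^{n_\beta}$ on each $E_\beta$, and $R$ is the disjoint union of the floors $T^jE_\beta$, $0\le j<n_\beta$, each of which lies in one of $I_1,\dots,I_d$. The branches of $G$ are then as smooth as those of $T$. Clearly $R$ is a domain of recurrence as soon as
\begin{equation}\label{eq:notransient}
\text{every point of $E^t$ has all its forward or all its backward $G$-iterates defined.}
\end{equation}

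Let $[l^t,r^t)$ and $[l^b,r^b)$ be the rightmost top and bottom intervals of $G$. We need the induction of \cite[\S~4.1]{FSU} only when they overlap. It replaces $G$ by its first return map to $[0,\lambda')$, where
\[
\lambda'=\begin{cases}\min(r^t,r^b)&\text{if } r^t\ne r^b\quad\text{(a \emph{gap step})},\\
\max(l^t,l^b)&\text{if } r^t=r^b\quad\text{(a \emph{regular step}).}\end{cases}
\]
In a regular step the label of the longer interval \emph{wins} and the other one \emph{loses}. If their lengths are equal there is a \emph{tie}, and the number of intervals drops. No step increases this number. The \emph{combinatorial rotation number} consists of the permutation of $G$ and the sequence of winners. As in \cite[\S~4.2]{FSU}, gap steps are omitted when it is compared with that of a standard interval exchange (IET), which has no gaps. If every label wins and loses infinitely often, then $G$ is \emph{infinite complete} in the sense of \cite{FSU}. We use one classical result on IETs.

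\begin{thm}[see {\cite[\S\S~3--5]{Via}}]\label{thm:classical}
Let $S$ be an IET of $[0,\ell)$ on at least two intervals, with irreducible permutation, whose induction never meets a tie. Then every label wins and loses infinitely often, $S$ is minimal, and $S$ satisfies Keane's condition: if $a$ and $a'\neq0$ are left endpoints of top intervals, then $S^na\ne a'$ for all $n\ge1$.
\end{thm}

\subsection{Proof of the structure theorem}
In view of \eqref{eq:pieces}, it suffices to find, inside any clopen neighbourhood $V$ of a basic set, a tower which contains the basic set and lies over a g-GIET of the required kind satisfying \eqref{eq:notransient}.

\subsubsection{The periodic case}
Let $B_u$ be a band of period $m$. The points whose itinerary agrees with $u$ at times $|j|\le n$ form a clopen interval, and these intervals decrease to $Z_u$. By compactness one of them, say $E$, with $n\ge m$, has its iterates $E,TE,\dots,T^{m-1}E$ disjoint and contained in $V$. They form a tower over $G=T^m|_E$. The map $G$ is increasing and fixes $z_0=\min Z_u$. Its orbits are monotone, so the recurrent ones are fixed points. For $z\in E$, the closed interval $J$ with ends $z_0$ and $z$ satisfies $GJ\subset J$ or $GJ\supset J$. This gives \eqref{eq:notransient}.

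\subsubsection{The quasiminimal case}
Let $M$ be an infinite minimal set. Call a g-GIET $G$ a \emph{base} if it is a restriction of the first return map of $T$ to some $[0,\lambda)$, each of its top intervals meets $M$, and the return times define a tower $R$ over $G$ with $M\subset R\subset V$. Bases exist: take $\lambda=1$ and restrict $T$ to those components of the sets $V\cap I_j$ which meet $M$.

Any base $G$ induces a bijection of $M_\lambda=M\cap[0,\lambda)$ whose forward and backward orbits are infinite and dense. So $G$ has at least two intervals, for otherwise it would fix $\min M_\lambda$. Its permutation is irreducible, for otherwise $G$ or $G^{-1}$ would map a proper closed initial segment of $M_\lambda$ into itself. In particular the rightmost top and bottom intervals have different labels. They overlap, since both contain $\max M_\lambda$.

\smallskip
\noindent\emph{Choice of the base.} Apply one step of the induction to a base. The interval $[0,\lambda')$ still meets $M$, so the new tower contains $M$, and it lies in the old one. Deleting the top intervals which miss $M$ therefore gives a base again. Now choose a base $G$ with the least possible number of intervals. Shrink each top interval $E_\beta$ to $[\min(M\cap E_\beta),\max(M\cap E_\beta)]$, which is clopen because $M$ has no isolated point. Then $G$ is still a base. By its choice, its induction never meets a tie and nothing ever has to be deleted, so all its iterates under the induction are bases.

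\smallskip
\noindent\emph{The semi-conjugacy.} We use the classical construction by an invariant measure. Let $\mu$ be a $T$-invariant probability measure on $M$. It has no atoms, and it is positive on every clopen set which meets $M$. The function $h(x)=\mu([0,x))$ is continuous and non-decreasing. For any base, $h$ collapses the gaps in $[0,\lambda)$ and turns each branch into a translation. It thus produces an IET with the same permutation. Let $S$ be the IET produced from $G$. Because of the shrinking, $h$ maps each right-open top interval of $G$ onto the corresponding one of $S$, and $h\circ G=S\circ h$ on $E^t$.

Along the induction of $G$, a gap step removes a $\mu$-null set and leaves the associated IET unchanged. It is followed by a regular step, since the two rightmost labels differ. A regular step projects to a step of the IET with the same winner and no tie, because what remains of the winning interval meets $M$. Hence $G$ and $S$ have the same rotation number, and Theorem~\ref{thm:classical} applies to $S$. So $S$ is minimal and $G$ is infinite complete.

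\smallskip
\noindent\emph{Absence of transient points.} If \eqref{eq:notransient} fails, there are $x\in E^t\setminus E^b$ and $n\ge1$ with $G^nx\in E^b\setminus E^t$. Then $h(x)$ is the left endpoint of a bottom interval of $S$, so $h(x)=Sa$ with $a$ the left endpoint of a top interval. Likewise $S^{n+1}a=h(G^nx)$ is the left endpoint of a top interval, and Keane's condition forces $S^{n+1}a=0$. But then $S^na=S^{-1}0$ is the left endpoint of a top interval, and it is non-zero by irreducibility. This contradicts Keane's condition and proves Theorem~\ref{thm:structure}. \qed

\subsection{Proof of the bound}
Let $K$ be the union of all basic sets, and call the points $\min(K\cap I_j)$ \emph{leaders}. There are at most $d$ leaders, and each band contains one by Lemma~\ref{lem:finite}. So it is enough to show that each infinite minimal set $M$ contains two.

Say that two points of $M$ are in the same \emph{block} if no point of $K\setminus M$ lies between them. The blocks are open in $M$, so they are finite in number and closed. Let $F$ be the set of their least points. As $M$ has no periodic point, $TF\not\subset F$.

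Suppose that $F$ contains no leader. Then each $z\in F$ has an immediate predecessor $w$ in $K$, which belongs to $K\setminus M$ and to the same $I_j$ as $z$. So $Tw\in K\setminus M$ immediately precedes $Tz$ in $K$. This gives $TF\subset F$, a contradiction.

Suppose that $M\setminus F$ contains no leader. Then each block lies in a single $I_j$, and so is mapped increasingly into a block. Since $TM=M$, the blocks are mapped onto one another. This gives $TF=F$, again a contradiction.

Hence both $F$ and $M\setminus F$ contain a leader, and Theorem~\ref{thm:bound} follows. \qed

\begin{thebibliography}{CCG19}

\bibitem[Arn81]{Arn} P.~Arnoux, \emph{Un invariant pour les \'echanges d'intervalles et les flots sur les surfaces}, Th\`ese de troisi\`eme cycle, Universit\'e de Reims, 1981.

\bibitem[CCG19]{CCG} A.~Calder\'on, E.~Catsigeras and P.~Guiraud, \emph{A spectral decomposition of the attractor of piecewise contracting maps of the interval}, arXiv:1903.08591.

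\bibitem[Con78]{Con} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem[FHZ22]{FHZ} S.~Ferenczi, P.~Hubert and L.~Q.~Zamboni, \emph{Languages of general interval exchange transformations}, arXiv:2212.01024.

\bibitem[FSU25]{FSU} C.~Fougeron, S.~Schmidhuber and C.~Ulcigrai, \emph{Dynamical decomposition of generalized interval exchange transformations}, arXiv:2504.19704.

\bibitem[Gar85]{Gar} C.~J.~Gardiner, \emph{The structure of flows exhibiting nontrivial recurrence on two-dimensional manifolds}, J. Differential Equations 57 (1985), 138--158.

\bibitem[GM26]{GM} N.~Guelman and E.~Militon, \emph{Distortion in the group of locally monotone homeomorphisms of a Cantor set and in the group of generalized interval exchange transformations}, arXiv:2607.22066.

\bibitem[Gut86]{Gut} C.~Gutierrez, \emph{Smoothing continuous flows on two-manifolds and recurrences}, Ergodic Theory Dynam. Systems 6 (1986), 17--44.

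\bibitem[Kea75]{Kea} M.~Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.

\bibitem[Lev82]{Lev} G.~Levitt, \emph{Feuilletages des surfaces}, Ann. Inst. Fourier 32 (1982), 179--217.

\bibitem[Mai43]{Mai} A.~G.~Maier, \emph{Trajectories on closed orientable surfaces}, Mat. Sbornik 12(54) (1943), 71--84.

\bibitem[Sch24]{Sch} A.~S.~Schmidhuber, \emph{On the structure of foliations on dilation surfaces}, arXiv:2401.00951.

\bibitem[Via06]{Via} M.~Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. 19 (2006), 7--100.

\end{thebibliography}

\end{document}
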